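\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{jheppub}

\def\mc{\mathcal}
\def\eps{\varepsilon}

\title{Large charge bootstrap and its EFT realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study which solutions of the large-charge bootstrap with scalar and $U(1)$ current probes come from an effective field theory. For any $d\geq3$ and any number $N$ of Regge trajectories, every solution is a Goldstone mode coupled to a scalar-type system with $N-1$ trajectories. It is reproduced exactly by a stable, shift-symmetric, two-derivative Lagrangian of scalars and vectors if and only if two positivity conditions hold, one at spin zero and one at real spins close to the positive integers. If no trajectory decouples at a physical spin, and always for $N=2$, the first condition alone is necessary and sufficient, whatever the spins of the fields. We also give explicit solutions that no stable two-derivative Lagrangian reproduces. These obstructions persist when the stress tensor is added to the probes.}

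\begin{document}
\maketitle

\section{Introduction and motivation}

The lightest operator of large $U(1)$ charge $Q$ in a conformal field theory (CFT) is often described by a superfluid on the cylinder. The effective field theory (EFT) of its Goldstone mode then predicts the nearby spectrum and fusion coefficients~\cite{HORW,MPRS}. The large-charge bootstrap asks how much of this description follows from crossing and unitarity.

Jafferis, Mukhametzhanov and Zhiboedov~\cite{JMZ} showed that, for scalar probes and $N$ Regge trajectories, crossing reduces to polynomial equations. For $N=1$ these select the superfluid, while for $N\geq2$ some solutions appeared to have no Lagrangian. Kiaee and Monin~\cite{KM} added the conserved current. They proved that one trajectory must reach zero energy at spin zero, $Q_N(0)=0$, as a shift symmetry requires. They also analyzed $N=1,2$ and matched certain $N=2$ spectra to two-field Lagrangians. In~\cite{KM2} they included the stress tensor in $d=3$ and showed that a trajectory with the superfluid dispersion relation is always present.

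These results show that bootstrap solutions share some properties with an EFT. They do not decide whether a given solution, with its fusion coefficients, comes from one. A sharp correspondence, or else a counterexample, was posed as an open problem in~\cite{KM}. Here we give both. We work in any $d\geq3$ with the hypotheses of~\cite{KM}:
\begin{itemize}
\item Finitely many trajectories of traceless symmetric operators are exchanged.
\item The correlators have a non-trivial macroscopic limit.
\item New primaries first enter together with the descendant of the ground state.
\end{itemize}
By an EFT we mean a stable, local, quadratic, two-derivative Lagrangian with finitely many fields. The precise definition is in Section~\ref{sec:setup}.

We first solve the current constraints for every $N$. We then prove that a solution is realized by an EFT of scalars and vectors if and only if it obeys two positivity conditions, called (I) and (II) below. In the EFT that we construct, the probe current is the Noether current of a shift symmetry, and all modes other than the $N$ trajectories decouple from the probes and are arbitrarily heavy. Condition (II) can fail only if a trajectory decouples exactly at a physical spin. Condition (I) is necessary for fields of any spin, and it fails on an open set of the $N=2$ solutions of~\cite{KM}. Neither condition follows from the stress-tensor equations.

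Several of our tools are classical. We rebuild a linear system from its moments as in~\cite{HK}, use reduced polynomial bases as in~\cite{Forney}, and obtain stability from a penalty term as in Finsler's lemma~\cite{Finsler}. The closest mathematical results represent real-rooted polynomials as determinants of symmetric or Hermitian matrices~\cite{Hanselka,GKVW}. They assume positivity on the whole real line, whereas unitarity provides it only at integer spins.

Section~\ref{sec:probes} recalls the bootstrap equations, and Section~\ref{sec:solutions} solves the current constraints. Section~\ref{sec:EFT} proves the criterion, and Section~\ref{sec:counter} contains the counterexamples. Section~\ref{sec:conclusion} discusses the scope of the results. The technical part of the construction is in Appendix~\ref{app}.

\section{Scalar and current probes \label{sec:probes}}

This section states the equations of~\cite{KM} in matrix form and defines positivity at non-integer spin.

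\subsection{Bootstrap equations}

We work in real time on the unit cylinder $\mathbb R\times\mathbb S^{d-1}$. The probes are the fluctuations of a neutral scalar $\mc O$ and of the current $J^\mu=(\rho,J^i)$ in the charge-$Q$ ground state. At spin $\ell$ they create states with excitation energies $\omega_i>0$ and fusion coefficients $\mu_{S,i}$, $\mu_{V,i}$. As in the equations of~\cite{KM}, whose normalization we follow, these coefficients are real. We define
\begin{equation}
z_\ell=\frac{\ell(\ell+d-2)}{d-1},\qquad X=\mathrm{diag}(\omega_i^2),\qquad
u_{a,i}=\sqrt{\frac{d(d-2)\,\omega_i}{2\ell+d-2}}\;\mu_{a,i},\quad a=S,V.
\end{equation}
After a constant rescaling of $\mc O_S=\mc O$ and $\mc O_V=\rho$, their components along a real spherical harmonic obey
\begin{equation}
\label{eq:twopoint}
\langle \mc O_a(t)\mc O_b(0)\rangle=\sum_i\frac{u_{a,i}u_{b,i}}{2\omega_i}\,e^{-i\omega_it}.
\end{equation}
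With the assumed exchanged operators, the divergence-free part of $J^i$ creates no states. The rest of $J^i$ is fixed by conservation, and $u_V=0$ at $\ell=0$.

It was shown in~\cite{KM} that crossing and the macroscopic limit give
\begin{equation}
\label{eq:moments}
u_a^TX^{n-1}u_b=P_n^{ab}(z_\ell),\qquad n\geq1,\quad \ell\geq0,
\end{equation}
with polynomials of the form
\begin{equation}
\label{eq:div}
P^{SS}_n=P^{(S)}_n,\qquad P^{SV}_n=zP^{(3)}_{n-1},\qquad P^{VV}_1=bz,\qquad P^{VV}_{n+1}=z^2P^{(\delta)}_{n-1}.
\end{equation}
Each polynomial has degree at most its subscript. The descendant is a state at $\ell=1$ with $\omega=u_S=u_V=1$, so $b>0$. We call such data a \emph{solution}. Our general arguments use the descendant only through $b>0$.

Let $N_\ell$ be the dimension of the span of the vectors $X^nu_a$, which is the number of spin-$\ell$ states seen by the probes. The number of trajectories is $N=\max_{\ell\geq1}N_\ell<\infty$. We call a solution \emph{regular} if $N_\ell=N$ for all $\ell\geq1$.

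\subsection{Generating function and positivity}

We collect the polynomials into the matrix series
\begin{equation}
\label{eq:G}
\mc G(x,z)=-\sum_{n\geq1}\frac{P_n(z)}{x^n},\qquad \mc G_{ab}(x,z_\ell)=u_a^T(X-x)^{-1}u_b .
\end{equation}
Up to contact terms, this is the linear response of the probes at $x=\omega^2$. For any real $z$ it defines a bilinear form on vector-valued polynomials $q=\sum_mq_mx^m$,
\begin{equation}
\label{eq:form}
\langle q,q'\rangle_z=\sum_{m,n\geq0}q_m^TP_{m+n+1}(z)\,q'_n .
\end{equation}
Its rank at $z_\ell$ is $N_\ell$. Its minors are polynomials in $z$, so the rank is at most $N$ for every $z$.

We say that a series of the form \eqref{eq:G} is \emph{positive at $z$ with gap $\delta\geq0$} if
\begin{equation}
\langle q,q\rangle_z\geq0,\qquad \langle q,xq\rangle_z\geq\delta\,\langle q,q\rangle_z\qquad\text{for all }q .
\end{equation}
Positivity without qualification means $\delta=0$. At finite rank these inequalities are equivalent to a representation $u_a^T(X-x)^{-1}u_b$ with a symmetric matrix $X\geq\delta$. To see this, divide out the null vectors and let $X$ be multiplication by $x$. Unitarity gives positivity of $\mc G$ at each $z_\ell$ and says nothing about other values of $z$.

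\section{Solutions \label{sec:solutions}}

We now remove the divisibility conditions \eqref{eq:div} by one step of a continued-fraction expansion.

\subsection{Any number of Regge trajectories}

Let $\mc R$ be the ring of formal series $\sum_{n\geq0}r_n(z)x^{-n}$ with $\deg r_n\leq n$. An element with $r_0\neq0$ is invertible. Conditions \eqref{eq:div} say that $\mc G_{SS}\in\mc R$ has no constant term and that
\begin{equation}
\mc G_{VV}=-\frac{bz}{x}\Big(1+\frac{bz}{x}\,r\Big),\qquad \mc G_{SV}=-\frac{bz}{x}\,r',\qquad r,r'\in\mc R .
\end{equation}
We define constants $c,\gamma$ and series $\mc F_{ab}\in\mc R$ without constant term by
\begin{equation}
\label{eq:Fdef}
c-\mc F_{22}=\frac{r}{1+bzr/x},\quad \gamma+\mc F_{12}=\frac{r'}{1+bzr/x},\quad
\mc F_{11}=\mc G_{SS}-(\gamma+\mc F_{12})^2\mc G_{VV}.
\end{equation}
This change of variables is invertible within $\mc R$, with inverse
\begin{equation}
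\label{eq:general}
\begin{gathered}
\mc G_{VV}=\frac{bz}{bz\,(c-\mc F_{22})-x},\qquad \mc G_{SV}=(\gamma+\mc F_{12})\,\mc G_{VV},\\
\mc G_{SS}=\mc F_{11}+(\gamma+\mc F_{12})^2\,\mc G_{VV}.
\end{gathered}
\end{equation}
Hence \eqref{eq:div} holds exactly when the symmetric matrix $\mc F$ is of \emph{scalar type},
\begin{equation}
\label{eq:F}
\mc F=-\sum_{n\geq1}\frac{p_n(z)}{x^n},\qquad \deg p_n\leq n,
\end{equation}
with no divisibility condition.

To impose unitarity, take any $z>0$ at which $\mc G$ is positive, and choose the first basis vector along $u_V$. Since $P_2^{VV}=c\,b^2z^2$ and $P_1^{SV}=\gamma bz$, we have
\begin{equation}
\label{eq:block}
u_V=\begin{pmatrix}\sqrt{bz}\\0\end{pmatrix},\qquad
u_S=\begin{pmatrix}\gamma\sqrt{bz}\\v_1\end{pmatrix},\qquad
X=\begin{pmatrix}bcz&-\sqrt{bz}\,v_2^T\\-\sqrt{bz}\,v_2&Y\end{pmatrix}.
\end{equation}
Block inversion of $X-x$ gives \eqref{eq:general} with $\mc F_{ab}=v_a^T(Y-x)^{-1}v_b$. Thus $\mc F$ is positive with at least the gap of $\mc G$, and its rank is smaller by one. Conversely, \eqref{eq:block} defines a matrix $X>0$ exactly when $Y>0$ and $v_2^TY^{-1}v_2<c$. At $z=0$ we have $\mc G=\mathrm{diag}(\mc F_{11},0)$.

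As a result, the solutions with $N$ trajectories are precisely the series \eqref{eq:general} that contain the descendant and for which:
\begin{itemize}
\item $\mc F$ is of scalar type and has maximal rank $N-1$;
\item for each $\ell\geq1$, $\mc F$ is positive at $z_\ell$ with a non-zero gap, and $\mc F_{22}(0,z_\ell)<c$;
\item $\mc F_{11}$ is positive at $z=0$ with a non-zero gap.
\end{itemize}
The characteristic polynomial is
\begin{equation}
x^N+\sum_{j=1}^N(-1)^jQ_j(z)\,x^{N-j}=\det(x-Y)\,\big[x-bz(c-\mc F_{22})\big],
\end{equation}
which makes the constraint $Q_N(0)=0$ of~\cite{KM} manifest. The bootstrap imposes no positivity on $\mc F_{12}$ and $\mc F_{22}$ at $z=0$.

\subsection{One and two Regge trajectories}

For $N=1$ we have $\mc F=0$. If the descendant is the only spin-one state, then $b=c=\gamma=1$, which is the superfluid.

For $N=2$ the rank of $\mc F$ is one, so $p_n=y^{n-1}p_1$ with a rational function $y$. By \eqref{eq:F}, $y$ is a polynomial of degree at most one. The entries of $p_1$ have degree at most one and $\det p_1=0$, so they are proportional to each other. Therefore
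\begin{equation}
\label{eq:N2}
\mc F_{ab}=\frac{\alpha_a\alpha_b\,p(z)}{y(z)-x},\qquad Q_1=bcz+y,\qquad Q_2=bz\,(cy-\alpha_2^2p),
\end{equation}
with constants $\alpha_a$ and $\deg p,\deg y\leq1$. The solutions listed in~\cite{KM} are those with $\alpha_1=0$ and $\gamma=1$.

\section{EFT realizations \label{sec:EFT}}

In this section we state the criterion, derive its two conditions from a Lagrangian, and then build a Lagrangian from them.

\subsection{Setup \label{sec:setup}}

An \emph{EFT} is a rotation-invariant Lagrangian for finitely many real tensor fields $\Phi$ on the sphere,
\begin{equation}
\label{eq:class}
\mc L=\tfrac12\dot\Phi^TZ\dot\Phi+\dot\Phi^TG\Phi-\tfrac12\Phi^TV\Phi .
\end{equation}
Here $Z$ is constant and positive definite, while $G$ and $V$ are spatial differential operators of order at most one and two. The probes $\mc O$ and $J^\mu$ are linear in the fields, contain at most one derivative, and $J^\mu$ is conserved. We require stability: $V>0$ on all non-trivial representations of $SO(d)$, and the energy is non-negative whenever $\int\rho=0$. All the Lagrangians considered in~\cite{KM} have the form \eqref{eq:class}.

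An EFT \emph{realizes} a solution if it reproduces \eqref{eq:twopoint} and the divergence-free part of $J^i$ creates no states. Consider the conditions
\begin{itemize}
\item[(I)] The full matrix $\mc F$ is positive at $z=0$.
\item[(II)] For each $\ell\geq1$ there is a $\delta>0$ such that $\mc G$ is positive with gap $\delta$ for $|z-z_\ell|<\delta$.
\end{itemize}
Our main result is the following.
\begin{quote}
\emph{A solution is realized by an EFT of scalars and vectors if and only if it satisfies} (I) \emph{and} (II). \emph{The EFT can be chosen so that $J^\mu$ is the Noether current of a shift $\pi\to\pi+\mathrm{const}$, and so that all modes other than the $N$ trajectories decouple from the probes and lie above any prescribed energy. For regular solutions, and for all solutions with $N=2$, condition} (I) \emph{alone is necessary and sufficient for a realization with fields of arbitrary spin.}
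\end{quote}

Condition (I) can be read off from the polynomials. Setting $z=0$ in \eqref{eq:Fdef} gives
\begin{equation}
\label{eq:p0}
p_n(0)=\begin{pmatrix}P_n^{(S)}&-P_n^{(3)}/b\\-P_n^{(3)}/b&P_n^{(\delta)}/b^2\end{pmatrix}\Bigg|_{z=0}.
\end{equation}
In particular, (I) requires
\begin{equation}
\label{eq:simple}
P_1^{(\delta)}(0)\geq0 .
\end{equation}

\subsection{Constraint at spin zero}

We show that (I) holds in every EFT that realizes a solution, for any field content.

First, $J_i$ is the gradient of a field. Write $J_i=\sigma_i\dot\Phi+\beta_i\Phi+\nabla^j(\beta_{ij}\Phi)$ with invariant coefficients. For divergence-free $a^i$, the Hermitian linear operator $\int a^iJ_i$ annihilates the ground state. It involves only modes with $V>0$, so it vanishes identically:
\begin{equation}
a^i\sigma_i=0,\qquad a^i\beta_i-\nabla^ja^i\,\beta_{ij}=0 .
\end{equation}
At a given point, $a^i$ and the traceless part of $\nabla^ja^i$ are arbitrary. Hence $\sigma_i=\beta_i=0$ and $\beta_{ij}\propto g_{ij}$. There is thus a scalar field $\varphi$ with
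\begin{equation}
\label{eq:gradient}
J_i=-\frac{b}{d-1}\nabla_i\varphi,\qquad \dot\rho=-bz\,\varphi .
\end{equation}

Next, for Hermitian linear scalar operators projected on one harmonic, define $(\mc A,\mc B)$ by the equal-time commutator
\begin{equation}
[\mc A,\dot{\mc B}]=i\,(\mc A,\mc B).
\end{equation}
This bracket has two properties. For local operators it is the eigenvalue of an invariant differential operator, so it is one polynomial in $z$ for all $\ell\geq0$. Also, $(\mc A,\mc A)$ is the double commutator of $\mc A$ with the Hamiltonian, so it equals twice the classical energy of the displacement that $\mc A$ generates.

Take $\mc O_1=\mc O$ and $\mc O_2=-\dot\varphi$. For $\ell\geq1$, \eqref{eq:gradient} gives $\mc O_2=\ddot\rho/(bz)$. By \eqref{eq:twopoint},
\begin{equation}
\big((-\partial_t^2)^{n-1}\mc O_a,\mc O_b\big)=
\begin{pmatrix}P^{SS}_n&-P^{SV}_{n+1}/(bz)\\-P^{SV}_{n+1}/(bz)&P^{VV}_{n+2}/(bz)^2\end{pmatrix}_{ab}.
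\end{equation}
Both sides are polynomials, so the identity also holds at $\ell=0$, where it gives \eqref{eq:p0}. In the same way, \eqref{eq:div} shows that the commutators of $\rho$ with $\mc O_{1,2}$ and their time derivatives vanish at $z=0$. These operators therefore generate displacements of zero charge, whose energy is non-negative. For $\mc A=\sum_aq_a(-\partial_t^2)\,\mc O_a$ at $\ell=0$, the form \eqref{eq:form} of $\mc F$ obeys
\begin{equation}
\langle q,q\rangle_0=(\mc A,\mc A)\geq0,\qquad \langle q,xq\rangle_0=(\dot{\mc A},\dot{\mc A})\geq0 .
\end{equation}
This is condition (I).

\subsection{Constraint near the physical spins \label{sec:near}}

Now let all fields be scalars or vectors. On normalized scalar and longitudinal vector harmonics, the gradient and minus the divergence both act as $\sqrt{d-1}\,k$, where
\begin{equation}
k=\sqrt z,\qquad k_\ell=\sqrt{z_\ell}.
\end{equation}
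For $\ell\geq1$, the matrices in \eqref{eq:class} and the probes are then fixed polynomials in $k$.\footnote{For $d=3$ the dual vector harmonics can mix in. Including them preserves this property.} They define a system of oscillators for every real $k$. Its brackets $((-\partial_t^2)^{n-1}\mc O_a,\mc O_b)$, with $a,b=S,V$, are polynomials in $k$. They agree with $P_n^{ab}(k^2)$ at every $k_\ell$, and hence identically. Since $V(k_\ell)>0$, the system is stable for $k$ near $k_\ell$, with frequencies bounded away from zero. This proves that (II) is necessary.

For a regular solution (II) is automatic. Choose $N$ polynomials $q_j$ for which $\langle q_i,q_j\rangle_z$ and $\langle q_i,xq_j\rangle_z$ are positive definite at $z_\ell$. Both matrices remain positive definite nearby. The rank never exceeds $N$, so the $q_j$ still span all polynomials modulo the kernel of the form, and (II) follows.

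For $N=2$, condition (I) applied to \eqref{eq:N2} reads
\begin{equation}
\label{eq:N2crit}
p(0)\geq0,\qquad p(0)\,y(0)\geq0 .
\end{equation}
The polynomial $p$ is non-zero, at most linear, and non-negative at large $z$. If $p(0)\geq0$, it is therefore positive for all $z>0$, and the solution is regular. Thus (I) implies (II) for $N=2$.

\subsection{Construction of the Lagrangian \label{sec:construction}}

Assume (I) and (II). By \eqref{eq:block}, $\mc F$ also satisfies (II). For any scalar-type series of finite rank with these two properties, Appendix~\ref{app} constructs a Lagrangian $\mc L_{\mc F}(\Psi;s)$, quadratic in scalar and vector fields $\Psi$ and scalar sources $s$, such that:
\begin{itemize}
\item[(a)] It has the form $\frac\eps2|\Pi\dot\Psi|^2+(\text{terms linear in }\Pi\dot\Psi)-\frac12W(\Psi,s)$, where $\eps>0$ and $\Pi$ projects out a set of auxiliary fields. Each term has at most two derivatives, if sources and auxiliary fields count as one derivative.
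\item[(b)] The response of $\Sigma=\partial\mc L_{\mc F}/\partial s$ is exactly $\mc Fs$.
\item[(c)] $W(\Psi,0)$ is positive definite for $\ell\geq1$ and non-negative for $\ell=0$.
\item[(d)] All modes beyond the trajectories of $\mc F$ have $\Sigma=0$ and lie above a prescribed energy.
\end{itemize}
We couple this system to a Goldstone field by promoting its second source to an auxiliary field $\rho$:
\begin{equation}
\label{eq:Ltotal}
\mc L=\rho\,(\dot\pi+s_V)-\frac{b}{2(d-1)}(\nabla\pi)^2-\frac c2\rho^2+\gamma\,s_S\,\rho+\mc L_{\mc F}(\Psi;s_S,\rho).
\end{equation}
The sources $s_V$ and $s_S$ couple to $\rho$ and to $\mc O=\gamma\rho+\Sigma_1$. The Noether current of the shift of $\pi$ has density $\rho$ and spatial part $-b\nabla_i\pi/(d-1)$, which is a pure gradient.

The equations of motion for $\pi$ and $\rho$, together with (b), give
\begin{equation}
\dot\rho=-bz\,\pi,\quad \dot\pi=(c-\mc F_{22})\rho-(\gamma+\mc F_{12})s_S-s_V,\quad \mc O=\mc F_{11}s_S+(\gamma+\mc F_{12})\rho .
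\end{equation}
Their solution is the response \eqref{eq:general}.

It remains to check stability and to bring \eqref{eq:Ltotal} to the form \eqref{eq:class}. Set the external sources to zero and take $\ell\geq1$. By (b) and (c), twice the potential energy, minimized over $\Psi$, equals
\begin{equation}
bz\,\pi^2+\big[c-\mc F_{22}(0,z)\big]\rho^2 .
\end{equation}
This is positive definite by Section~\ref{sec:solutions}. The potential is thus positive definite in all fields, and so is its constant block on the auxiliary fields, including $\rho$. We can eliminate those fields algebraically.

By (a), the result has two derivatives and the probes have one. The new potential $V$ is a Schur complement of a positive matrix, so it is positive. The elimination adds a non-negative kinetic term to $\frac\eps2|\Pi\dot\Psi|^2$. Because of the coupling $\rho\dot\pi$, the added term is strictly positive when only $\dot\pi$ is non-zero, so $Z>0$. Finally, at $\ell=0$ and $\rho=0$ the energy is $\frac\eps2|\Pi\dot\Psi|^2+\frac12W(\Psi,0)\geq0$.

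Hence \eqref{eq:Ltotal} is an EFT, and its response function fixes its ground-state correlators to be \eqref{eq:twopoint}. The modes in (d) are unaffected by the coupling, since they have $\Sigma=0$. This completes the proof of the main result.

\section{Solutions without an EFT \label{sec:counter}}

We now show that each of the two conditions can fail. Both examples exclude fields of every spin.

\subsection{Two Regge trajectories}

For $\alpha_1=0$, the bootstrap constrains the sign of $p$ in \eqref{eq:N2} only for $z\geq1$. Every solution with $p(0)<0$ violates \eqref{eq:N2crit}, and this is an open condition on the $N=2$ family of~\cite{KM}. An explicit example is
\begin{equation}
\label{eq:ex1}
\omega_\pm^2=z\pm a\sqrt{z(z-1)},\qquad u_{S,\pm}=u_{V,\pm}=\sqrt{z/2},\qquad 0<a<1,
\end{equation}
with no states at $\ell=0$. The sum $\omega_+^{2m}+\omega_-^{2m}$ is a polynomial of degree $m$, which vanishes at $z=0$ for $m\geq1$. Thus \eqref{eq:moments} and \eqref{eq:div} hold. At $\ell=1$ the two terms add up to the descendant. However,
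\begin{equation}
P_1^{(\delta)}(z)=z+a^2(z-1),
\end{equation}
which violates \eqref{eq:simple}. No EFT realizes this solution.

The spectrum in \eqref{eq:ex1} was found in~\cite{JMZ}, and it was obtained in~\cite{KM} from a scalar mixing with a tensor $h_{ij}$. There is no conflict. The Noether current of that model contains $\nabla_jh^{ij}$ and creates transverse states, so the model reproduces the spectrum but not the current correlator.

\subsection{Three Regge trajectories \label{sec:three}}

Start from the superfluid, $\omega^2=z$ and $u_S=u_V=\sqrt z$. Add, for all $\ell\geq0$, the states
\begin{equation}
\label{eq:ex2}
\omega_\pm^2=z+z_4\pm\tfrac12\sqrt{(z-z_3)(z-z_4)},\qquad u_{S,\pm}=\tfrac1{\sqrt2},\qquad u_{V,\pm}=0 .
\end{equation}
The energies are real and positive at every physical spin, because none lies strictly between $z_3$ and $z_4$.\footnote{The same mechanism gives operators that are positive on Fock space but are not sums of squares~\cite{FS}.} The new states add a polynomial of degree $n-1$ to $P_n^{SS}$. We obtain a solution with $\mc F_{12}=\mc F_{22}=0$, which satisfies (I) and violates (II).

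Suppose that an EFT with arbitrary fields realizes it. The local operator
\begin{equation}
\mc A=(\partial_t^2+z+z_4)(\mc O-\rho)\qquad\text{has}\qquad(\mc A,\mc A)=\tfrac14(z-z_3)(z-z_4),
\end{equation}
where $z$ stands for $-\nabla^2/(d-1)$. After the equations of motion are used, $\mc A$ contains at most three spatial derivatives of $\Phi$ and $\dot\Phi$. Decomposing the derivatives into traceless parts and Laplacians gives
\begin{equation}
\mc A=\sum_jg_j(z)\,\nabla^{i_1}\cdots\nabla^{i_{s_j}}\chi^{(j)}_{i_1\dots i_{s_j}},\qquad s_j\leq3 .
\end{equation}
Here the $g_j$ are polynomials. The $\chi^{(j)}$ are the independent traceless symmetric tensors contained in $\Phi$ and $\dot\Phi$, together with their duals if $d=3$.

The traceless $s$-th derivative of a spin-$\ell$ harmonic is non-zero for $\ell\geq s$. At $\ell=3$, the operators multiplying the $g_j$ are therefore independent phase-space coordinates. At this spin $(\mc A,\mc A)=0$ and the energy is positive definite, so every $g_j(z_3)$ vanishes. Then $\mc A=(z-z_3)\mc A'$ with $\mc A'$ local, and $(\mc A,\mc A)$ is divisible by $(z-z_3)^2$. This is a contradiction.

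\subsection{Stress-tensor probes}

The crossing equations of~\cite{KM2} involve a charged scalar, the current and the stress tensor in $d=3$. They are linear in products of fusion coefficients, and the superfluid solves them. We may therefore add to the superfluid any states that couple to only one probe and solve the equations for two copies of that probe.

The equations for two currents are those used here. Adding the states \eqref{eq:ex1}, coupled only to the current, gives a solution of the enlarged system with $P_1^{(\delta)}(0)=-a^2$. The states \eqref{eq:ex2} can likewise be added to the scalar channel, since the degree $n-1$ of their moments is the one allowed for a charged probe~\cite{JMZ}. The argument of Section~\ref{sec:three} then applies to the linearized probe, with its superfluid part, a multiple of $\varphi$, subtracted. Thus the stress tensor removes neither obstruction.

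Under its additional assumptions, \cite{KM2} finds that all non-Goldstone trajectories are seen only by the scalar, as expected for a superfluid with extra light fields. Example \eqref{eq:ex2} shows that such fields need not exist. They do exist whenever the trajectories added to the superfluid are regular. In that case we apply Appendix~\ref{app} with a single source, add $\mc L_{\mc F}$ to the free Goldstone Lagrangian, and add $\Sigma$ to the linearized probe.

\section{Conclusion \label{sec:conclusion}}

Every solution of the bootstrap with current probes has the form \eqref{eq:general}, which describes a Goldstone mode coupled to other degrees of freedom through the charge density. For regular solutions, exactly one further condition separates the bootstrap from the EFT. In an EFT, a longitudinal current is the gradient of a local field $\varphi$, and the correlators of $\dot\varphi$ must be unitary at spin zero. The current does not see that mode, so its crossing equations miss the condition.

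These statements concern quadratic Lagrangians of the class \eqref{eq:class} and exact equality of correlators. We have not shown that any of the solutions extends to a CFT, or that any of the Lagrangians has a non-linear conformal completion. The counterexamples do not address degenerate kinetic terms, higher derivatives, or approximate matching in which the current also creates heavy transverse states. For irregular solutions with $N\geq3$, our criterion is complete only for scalar and vector fields.

Like the models of~\cite{KM}, the class \eqref{eq:class} does not restrict propagation speeds, and our heavy modes are in general superluminal. Appendix~\ref{app:causal} avoids this when positivity holds at all real spins. It would be interesting to find the exact criterion for a subluminal realization, and to include the exchange of transverse states.

\appendix

\section{Details of the construction \label{app}}

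Let $\mc F$ be a scalar-type series of finite rank that satisfies (I) and (II). We prove properties (a)--(d) of Section~\ref{sec:construction}. We write $\hat k=\sqrt{1+k^2}$. The symbols $\lesssim$ and $\asymp$ denote bounds at $k=k_\ell$, with constants independent of $\ell$ and of the parameters $\eps$, $\lambda$, $M$ below.

\subsection{Polynomial oscillators}

In the form \eqref{eq:form} of $\mc F$, set $z=k^2$ and allow the coefficients of $q$ to be rational in $k$. Divide out the vectors orthogonal to everything. This gives a finite-dimensional space over $\mathbb R(k)$ with a non-degenerate form $K$, a $K$-symmetric operator $Y$ given by multiplication by $x$, and a reflection $k\to-k$. Near each $\pm k_\ell\neq0$, condition (II) gives
\begin{equation}
K(e,Ye)\geq\delta K(e,e)\geq0 .
\end{equation}
The Cauchy--Schwarz inequality holds there. In particular, $K(e,e)\not\equiv0$ for $e\neq0$.

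\paragraph{The module.}
Let $E_0$ consist of the classes with coefficients polynomial in $k$. Let $E$ consist of those $e$ for which $K(e,e)$ is a polynomial and $ge\in E_0$ for some polynomial $g$ with roots among the $\pm k_\ell$, the root $k_0=0$ being at most simple.

For $e,e'\in E$ the product $K(e,e')$ is a polynomial. At $\pm k_\ell\neq0$ this follows from Cauchy--Schwarz. Near $k=0$, write $e=q/k+\text{regular}$, with $q$ independent of $k$. The absence of a double pole in $K(e,e)$ gives $\langle q,q\rangle_0=0$. By (I), $q$ is then orthogonal to everything at $z=0$. Its products with regular elements are $O(k^2)$, so $K(e,e')$ is regular.

It follows that $E$ is an $\mathbb R[k]$-module. It lies in the dual of any finitely generated submodule of full rank, so it is finitely generated and free, as is $E_0$. Since $Y$ preserves $E_0$, its eigenvalues are locally bounded in $k$. Hence $K(Ye,Ye)\leq\mathrm{const}\cdot K(e,e)$ near $\pm k_\ell\neq0$. At $k=0$, $xq$ is null together with $q$. Thus $Y$ preserves $E$.

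\paragraph{The basis.}
The even and odd parts of $E$ are free over $\mathbb R[z]$ and obey $zE^+\subset kE^-\subset E^+$. Choose a basis of $E^+$ whose first members form a basis of $kE^-/zE^+$, and divide these members by $k$. The result is a basis of $E$ whose elements have definite parity.

For $0\neq e\in E$ put $w(e)=\frac12\deg K(e,e)$. This is a non-negative integer, because $K(e,e)\geq0$ at arbitrarily large $k$ of both signs. Among the bases $e_j$ of definite parity, choose one that minimizes the sum of the $w_j=w(e_j)$.

Cauchy--Schwarz gives $\deg K_{ij}\leq w_i+w_j$. The coefficients of $k^{w_i+w_j}$ form a matrix $K^\infty\geq0$, which is block diagonal with respect to the parity of $k^{w_j}e_j$. Suppose that one block has a null vector $c_j$, and let $w_i$ be maximal on its support. Replacing $e_i$ by $\sum_jc_jk^{w_i-w_j}e_j$ would lower $w_i$. Therefore $K^\infty>0$, and
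\begin{equation}
w\Big(\sum_j\phi_je_j\Big)=\max_j\,(\deg\phi_j+w_j).
\end{equation}

By \eqref{eq:F}, $w(Y^ne)\leq2n+\mathrm{const}$. By Cauchy--Schwarz, $w(Y^ne)$ is convex in $n$. Hence $w(Ye)\leq w(e)+2$. The classes of the constant unit vectors $q$ have $w\leq1$, because $\deg_kp_1\leq2$. Let their components be the columns of a matrix $v$. We have obtained polynomial matrices with $KY$ symmetric and
\begin{equation}
\label{eq:degrees}
\begin{gathered}
\mc F=v^TK(Y-x)^{-1}v,\\
\deg K_{ij}\leq w_i+w_j,\qquad \deg Y_{ij}\leq w_j-w_i+2,\qquad \deg v_{ja}\leq1-w_j .
\end{gathered}
\end{equation}

\paragraph{Positivity.}
Let $e$ be a constant combination of basis vectors with $K(e,e)=0$ at some $k_\ell\neq0$. The zero is at least double, because $K(e,e)\geq0$ nearby. Then $e/(k-k_\ell)\in E$, which forces $e=0$. Hence $K(k_\ell)>0$. At $k=0$, an even element has no term $q/k$, so (I) applies to it directly. If its norm vanishes there, then $e/k\in E$. Hence $K(0)>0$ and $K(0)Y(0)\geq0$ on the even components.

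Even components will be scalar fields and odd ones vector fields, so only even components occur at $\ell=0$. With this understood, for all $\ell$,
\begin{equation}
\label{eq:uniform}
\phi^TK\phi\asymp\sum_j\hat k^{2w_j}\phi_j^2,\qquad 0\leq Y\lesssim\hat k^2,
\end{equation}
where the bounds on $Y$ refer to the scalar product $K$. For $\ell\geq1$ we have $Y>0$.

\subsection{Reduction to two derivatives}

The system $\ddot\phi+Y\phi=vs$ with $\Sigma=v^TK\phi$ has response $\mc F$, but its natural Lagrangian has higher spatial derivatives. We write it as $\dot\xi=L\xi+os$, with
\begin{equation}
\xi=\begin{pmatrix}\phi\\\psi\end{pmatrix},\quad
L=\begin{pmatrix}0&1\\-Y&0\end{pmatrix},\quad
o=\begin{pmatrix}0\\v\end{pmatrix},\quad
\Omega=\begin{pmatrix}0&-K\\K&0\end{pmatrix}.
\end{equation}
Then $H=\Omega L=\mathrm{diag}(KY,K)$ is symmetric and $\Sigma=o^T\Omega\xi$. Assign the weight $m_\alpha=w_j$ to $\phi_j$ and $m_\alpha=w_j-1$ to $\psi_j$. By \eqref{eq:degrees},
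\begin{equation}
\label{eq:degrees2}
\deg\Omega_{\alpha\beta}\leq m_\alpha+m_\beta+1,\qquad \deg L_{\alpha\beta}\leq m_\beta-m_\alpha+1,\qquad \deg o_\alpha\leq-m_\alpha .
\end{equation}

Put $n_\alpha=\max(m_\alpha,0)$ and $\nu_\alpha=n_\alpha-m_\alpha\in\{0,1\}$. We introduce independent fields $\Psi_{\alpha,i}$, $0\leq i\leq n_\alpha$, to stand for $k^i\xi_\alpha$, and define
\begin{equation}
(f\xi)_{\alpha,i}=k^i\xi_\alpha,\qquad (C\Psi)_{\alpha,i}=k\Psi_{\alpha,i-1}-\Psi_{\alpha,i}\quad(i\geq1),\qquad Cf=0 .
\end{equation}
The field $\Psi_{\alpha,i}$ is a scalar or a vector according to the parity of $k^i\xi_\alpha$. Matrices that respect this parity are local differential operators, with $k$ acting as in Section~\ref{sec:near} and annihilating divergence-free vectors. The fields with $\nu_\alpha=1$ are the auxiliary ones.

We need polynomial matrices $\Gamma=-\Gamma^T$, $\Lambda$ and $U=U^T$ with
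\begin{equation}
\label{eq:lift}
f^T\Gamma f=\Omega,\qquad \Lambda f=fL,\qquad Uf=\Gamma fL,
\end{equation}
whose $(\alpha,\beta)$ blocks obey
\begin{equation}
\label{eq:degrees3}
\deg\Gamma\leq1-\nu_\alpha-\nu_\beta,\qquad \deg\Lambda\leq1+\nu_\alpha-\nu_\beta,\qquad \deg U\leq2-\nu_\alpha-\nu_\beta .
\end{equation}
The first two exist by \eqref{eq:degrees2}, since up to $n_\alpha$ powers of $k$ can be absorbed in the index of $\Psi_{\alpha,i}$.

For $U$, consider $S=\Gamma\Lambda-(\Gamma\Lambda)^T$, which obeys $f^TSf=H-H^T=0$. Expand each block of $S$ in terms $k^aE_{ij}$, where $E_{ij}$ are matrix units and $0\leq a\leq2-\nu_\alpha-\nu_\beta$. The differences
\begin{equation}
k^{a+1}E_{ij}-k^aE_{i,j+1},\qquad k^{a+1}E_{ij}-k^aE_{i+1,j}
\end{equation}
have the form $R_1C$ and $C^TR_2$. Within the allowed ranges, they connect all terms with the same value of $a+i+j$. The condition $f^TSf=0$ says that the coefficients of those terms sum to zero. Hence $S$ is a combination of such differences, and by antisymmetry $S=C^TR^T-RC$ for some $R$. Then $U=\Gamma\Lambda+RC$ has the required properties. At each step, averaging over the reflection makes the matrices respect parity.

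We now define
\begin{equation}
\label{eq:LF}
\begin{gathered}
\mc L_{\mc F}=\tfrac12\Psi^T\Gamma\dot\Psi-\tfrac12\Psi^TU\Psi-\Psi^T\Gamma fos-\frac\lambda2|C\Psi|^2+\frac\eps2|\mc E|^2,\\
\mc E=\Pi\,(\dot\Psi-\Lambda\Psi-fos).
\end{gathered}
\end{equation}
Property (a) follows from \eqref{eq:degrees2} and \eqref{eq:degrees3} after integration by parts. In particular, $\Gamma$ vanishes between two auxiliary fields. The equation of motion is
\begin{equation}
\label{eq:eom}
\Gamma\dot\Psi-U\Psi-\Gamma fos-\lambda C^TC\Psi-\eps\dot{\mc E}-\eps\Lambda^T\mc E=0 .
\end{equation}
Put $\zeta=f^T(\Gamma\Psi-\eps\mc E)$. Multiplying \eqref{eq:eom} by $f^T$ and using \eqref{eq:lift}, and differentiating \eqref{eq:LF} with respect to $s$, we find
\begin{equation}
\label{eq:zeta}
\dot\zeta+L^T\zeta=\Omega os,\qquad \Sigma=o^T\zeta .
\end{equation}
Since $L^T\Omega=-\Omega L$, the variable $\Omega^{-1}\zeta$ obeys the original equation for $\xi$. This proves (b) for all $\eps$ and $\lambda$.

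\subsection{Stability}

We use the norm $\|\Psi\|^2=\sum_{\alpha,i}\hat k^{2-2\nu_\alpha}|\Psi_{\alpha,i}|^2$. By \eqref{eq:degrees3},
\begin{equation}
\label{eq:norms}
\begin{aligned}
|\Psi^TU\Psi'|&\lesssim\|\Psi\|\|\Psi'\|, &\qquad |\Psi^T\Gamma\Psi'|&\lesssim\hat k^{-1}\|\Psi\|\|\Psi'\|,\\
\|\Lambda\Psi\|&\lesssim\hat k\|\Psi\|, & |\Pi\Psi|&\leq\hat k^{-1}\|\Psi\| .
\end{aligned}
\end{equation}
By \eqref{eq:uniform},
\begin{equation}
\label{eq:key}
\|f\xi\|^2\asymp\hat k^2\,\phi^TK\phi+\psi^TK\psi,\qquad \|fL\xi\|^2\lesssim\hat k^2\,\xi^TH\xi .
\end{equation}
Every configuration can be written as
\begin{equation}
\label{eq:split}
\Psi=f\xi+\eta,\qquad \|\eta\|\lesssim|C\Psi| .
\end{equation}
For $\ell\geq1$, where $k\geq1$, take $\xi_\alpha=k^{-n_\alpha}\Psi_{\alpha,n_\alpha}$ and iterate $k\eta_{\alpha,i-1}=\eta_{\alpha,i}+(C\Psi)_{\alpha,i}$. For $\ell=0$, take $\xi_\alpha=\Psi_{\alpha,0}$.

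Using \eqref{eq:lift}, the potential becomes
\begin{equation}
W(\Psi,0)=\xi^TH\xi+2\eta^T\Gamma fL\xi+\eta^TU\eta-\eps\,|\Pi(fL\xi+\Lambda\eta)|^2+\lambda|C\Psi|^2 .
\end{equation}
By \eqref{eq:norms} and \eqref{eq:key}, the three middle terms are bounded by constants times $\|\eta\|(\xi^TH\xi)^{1/2}$, $\|\eta\|^2$ and $\eps(\xi^TH\xi+\|\eta\|^2)$. For small $\eps$ and large $\lambda$, uniformly in $\ell$,
\begin{equation}
W(\Psi,0)\geq\tfrac12\,\xi^TH\xi+\frac\lambda2|C\Psi|^2 .
\end{equation}
This proves (c) for scalar and longitudinal modes.

Divergence-free vector modes do not couple to scalars. On them $W$ is a constant matrix, whose auxiliary block is positive by the case $\ell=1$. For each non-auxiliary vector we add the square of its curl to $W$, with a large coefficient. This term is proportional to $(\ell+1)(\ell+d-3)>0$ on divergence-free modes and vanishes on all others. It makes these modes stable and arbitrarily heavy.

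\subsection{The additional modes}

At $s=0$, the configurations $\Psi=f\xi$ with $\dot\xi=L\xi$ solve \eqref{eq:eom} and have $\zeta=\Omega\xi$. They are the trajectories of $\mc F$. By \eqref{eq:zeta}, the solutions with $\zeta=0$ form an invariant complement, on which $\Sigma=0$.

Fix $M\geq1$ and suppose that a mode with $\zeta=0$ has $|\omega|\leq M\hat k$. Then $|\mc E|\lesssim M\|\Psi\|$. In terms of \eqref{eq:split}, the condition $\zeta=0$ reads $\Omega\xi=f^T(\eps\mc E-\Gamma\eta)$. Contracting it with $(-\psi^*/\hat k,\,\hat k\phi^*)$ and using \eqref{eq:norms} and \eqref{eq:key}, we obtain
\begin{equation}
\|f\xi\|\lesssim\eps|\mc E|+\|\eta\|\lesssim\eps M\|\Psi\|+|C\Psi| .
\end{equation}
For small $\eps M$ this gives $\|\Psi\|\lesssim|C\Psi|$. Contracting \eqref{eq:eom} with $\Psi^*$ gives $\lambda|C\Psi|^2\lesssim M^2\|\Psi\|^2$. For large $\lambda/M^2$ the two bounds force $\Psi=0$. All additional modes therefore have $|\omega|>M$, which proves (d).

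\subsection{Positivity at all real spins \label{app:causal}}

If in addition $\mc F$ is positive for every $z\geq0$, the factorization argument of~\cite{GKVW} gives a realization without fast modes. In this case $K(k)\geq0$ for all real $k$. By the spectral factorization theorem for matrix polynomials, $K=B^\dagger B$ on the real line, with a square polynomial matrix $B$ that is invertible in the open upper half-plane.

The rational matrix $\tilde Y=BYB^{-1}$ has no poles in that half-plane. It is Hermitian on the real line, so it has none in the lower half-plane either. On the real line its norm is the largest eigenvalue of $Y$, which is $O(\hat k^2)$ by \eqref{eq:degrees}. Hence $\tilde Y$ is a polynomial of degree at most two. Similarly, $\tilde v=Bv$ has degree at most one, because $\tilde v^\dagger\tilde v=p_1$.

We split into real and imaginary parts, add a copy with $k\to-k$, and divide $\tilde v$ by $\sqrt2$. The sums and differences of the two copies are scalars and vectors. The Lagrangian
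\begin{equation}
\mc L_{\mc F}=\tfrac12|\dot\Psi|^2-\tfrac12\Psi^T\tilde Y\Psi+\Psi^T\tilde v\,s
\end{equation}
then satisfies (a)--(c) once curl terms are added. Their coefficients can be arbitrarily small, since $\tilde Y(0)\geq0$. The other additional modes have the eigenvalues of $Y$ as squared frequencies, and by \eqref{eq:block} these are bounded by those of $X$. They are light, but they decouple from the probes and are no faster than the fastest trajectory of the solution.

\end{document}
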